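\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[The KdV variational problem without decay]{Critical points and minimizers of the KdV conserved densities without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variational problem for the polynomial conservation laws of KdV on the line, assuming neither decay nor periodicity. We first classify all real solutions of the Euler--Lagrange equations that exist on the whole line. In particular, those in $H^n(\R)$ are multisolitons. This answers a question of Albert and Nguyen that was open for $n\geq3$.

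We then minimize the mean of one conserved density with the means of all earlier ones prescribed. For every feasible set of constraints with finite infimum, the minimizers are the finite-gap potentials of a single isospectral torus, up to errors of mean zero. This characterization is coercive. As a consequence, every quasi-periodic finite-gap solution is orbitally stable in the mean, for all time, under bounded perturbations that need not decay or be periodic.
\end{abstract}

\maketitle

\section{Introduction}

The Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
\partial_tu=-u'''+6uu'
\end{equation}
for long waves in shallow water has two kinds of traveling waves: solitary waves and periodic wave trains. Each begins an infinite family of explicit solutions, which is best described through the operator $H_u=-\partial_x^2+u$. The first family consists of the \emph{multisolitons}. Their profiles are the Schwartz potentials with zero reflection coefficient, and their \emph{degree} is the number of eigenvalues. The second family lies in $C_b^\infty$, the space of real functions on $\R$ that are bounded together with all their derivatives.

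\begin{dfn}[Finite-gap potentials]
A \emph{finite-gap set of genus $g\geq0$} is a set
\[
\Sigma=[\lambda_0,\lambda_1]\cup\dots\cup[\lambda_{2g-2},\lambda_{2g-1}]\cup[\lambda_{2g},\infty),\qquad\lambda_0<\dots<\lambda_{2g}.
\]
Its \emph{isospectral torus} $\T_\Sigma$ consists of those $q\in C_b^\infty$ for which $H_q$ has spectrum $\Sigma$ and the diagonal Green's function has purely imaginary boundary values almost everywhere on $\Sigma$.
\end{dfn}

These potentials are quasi-periodic with $g$ frequencies. For $g=1$ they are the cnoidal waves, and for $g\geq2$ they are typically not periodic.

Both families are tied to the conserved densities of \eqref{kdv}, which begin
\[
h_0=\tfrac12u,\quad h_1=\tfrac12u^2,\quad h_2=\tfrac12(u')^2+u^3,\quad h_3=\tfrac12(u'')^2+5u(u')^2+\tfrac52u^4.
\]
Write $\nabla h_j$ for the variational derivative of $\int h_j\,dx$. Novikov \cite{Nov} and Lax \cite{Lax} showed that both families arise from the Euler--Lagrange equations
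\begin{equation}\label{LN}
\nabla h_{n+1}(u)+\alpha_n\nabla h_n(u)+\dots+\alpha_0\nabla h_0(u)=0,\qquad\alpha_j\in\R.
\end{equation}

For multisolitons this has led to a stability theory. Maddocks and Sachs \cite{MS} proved that $n$-solitons locally minimize $\int h_{n+1}$ when $\int h_1,\dots,\int h_n$ are fixed, and deduced orbital stability. Global minimality was proved by Albert and Nguyen \cite{AN2} for $n=2$ and by Laurens \cite{Lau} for all $n$. Killip and Vi\c{s}an \cite{KV} found a variational characterization in $H^{-1}$. The critical points are less well understood. Albert and Nguyen \cite{AN1} asked whether every square-integrable solution of \eqref{LN} is a multisoliton, and proved this for $n=2$. The case $n\geq3$ is recorded as open in \cite{Lau}, which also asks for a description of all critical points.

Our first theorem gives that description with no hypothesis at infinity, not even boundedness.

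\begin{thm}[Critical points]\label{A}
Let $n\geq1$, and let $u\in H^n_{\rm loc}(I)$ be a real weak solution of \eqref{LN} on an open interval $I$.
\begin{enumerate}
\item The function $u$ is smooth and, with $C$ depending only on $n$,
\begin{equation}\label{universal}
\sum_{j=0}^{2n-1}|u^{(j)}(x)|^{\frac1{j+2}}\leq C\Big(\max_j|\alpha_j|^{\frac1{2n+2-2j}}+\frac1{\operatorname{dist}(x,\partial I)}\Big).
\end{equation}
\item If $I=\R$, then $u\in C_b^\infty$. The spectrum of $H_u$ consists of a finite-gap set $\Sigma$ of some genus $g$ and $N\leq n-g$ eigenvalues outside $\Sigma$. All limit points of $u(\cdot+a)$ as $a\to\pm\infty$ lie in $\T_\Sigma$, and $u\in\T_\Sigma$ if $N=0$.
\item If $I=\R$ and $u$ tends to zero at one end of the line, then $u$ is a multisoliton of degree at most $n$. In particular, this holds if $u\in H^n(\R)$.
\end{enumerate}
\end{thm}

Finite-gap solutions have infinite energy, and most of their stability theory assumes periodicity. Lax \cite{Lax} posed the variational problem on the circle, and McKean \cite{McK} proved stability under perturbations of the same period. Subharmonic perturbations of periodic finite-gap solutions were treated in \cite{DK,ND} by the method of Maddocks and Sachs. Benjamin \cite{Ben} asked about non-periodic perturbations, and Bukieda and de Rijk \cite{BdR} recently answered him for localized perturbations of cnoidal waves. None of these results covers a non-periodic finite-gap solution, or a non-periodic perturbation that extends over the whole line.

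To treat these we measure energy per unit length. Fix a \emph{mean} $\av{\cdot}$, that is, a positive, translation-invariant linear functional on the bounded uniformly continuous functions with $\av1=1$. Examples are generalized limits of averages over intervals whose lengths tend to infinity. All means agree on almost periodic functions. None of our constants depends on the mean, so our upper bounds also apply to $\limsup_{T\to\infty}\frac1{2T}\int_{-T}^T$. Set
\[
E_j(u)=\av{h_j(u)}.
\]

\begin{prob}\label{P}
Given $e_0,\dots,e_n$, minimize $E_{n+1}(u)$ over all $u\in C_b^\infty$ with $E_j(u)=e_j$ for $0\leq j\leq n$.
\end{prob}

Each $E_j$ is constant on $\T_\Sigma$, and we call its value $e_j(\Sigma)$. If $\Sigma$ has genus $g$, we measure the distance from $u$ to $\T_\Sigma$ near a point $x$ by
\[
D_u(x)=\min_{q\in\T_\Sigma}\int_{x-1}^{x+1}\Phi_{2g}(u-q)\,dy,\qquad\text{where}\quad\Phi_n(w)=\sum_{j=0}^n|w^{(j)}|^{\frac{2n+4}{j+2}}.
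\]
Thus $D_u(x)$ is small exactly when $u$ is close to $\T_\Sigma$ in $H^{2g}(x-1,x+1)$. The exponents are those for which $\Phi_n$ scales like $h_{n+1}$.

\begin{thm}[Variational characterization]\label{B}
Let $n$ be even, and suppose that some $u\in C_b^\infty$ satisfies the constraints of Problem~\ref{P}. Then exactly one finite-gap set $\Sigma$ of genus at most $n/2$ has $e_j(\Sigma)=e_j$ for $0\leq j\leq n$. Every $u$ satisfying the constraints obeys
\[
E_{n+1}(u)\geq e_{n+1}(\Sigma),
\]
with equality if and only if $\av{D_u}=0$. For almost periodic $u$, equality holds if and only if $u\in\T_\Sigma$.
\end{thm}

For odd $n$ there is nothing to minimize. We will see that either $E_{n+1}$ takes every real value on the constraint set, or the constraints already force $\av{D_u}=0$ for some $\Sigma$. Proposition~\ref{moments} describes the constraints that belong to each genus. This situation is simpler than that in $H^n(\R)$, where many feasible constraints have no minimizer \cite{Lau}.

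Wang \cite[Theorem~1.1]{Wang} proved that every initial datum in $C_b^\infty$ gives rise to a unique solution $u\in C^\infty(\R;C_b^\infty)$ of \eqref{kdv}. His bounds grow polynomially in time. The following estimates are uniform in time.

\begin{thm}[Orbital stability]\label{S}
Let $\Sigma$ be any finite-gap set, of genus $g$. For each $\eps>0$ there is $\delta>0$ such that every solution of \eqref{kdv} with $u(0)\in C_b^\infty$ and $\av{D_{u(0)}}<\delta$ satisfies
\[
\sup_{t\in\R}\,\av{D_{u(t)}}<\eps.
\]
Moreover, if $u(0)=q+w$ with $q\in\T_\Sigma$, $w\in C_b^\infty$ and $\|w\|_{C_b^{2g}}\leq1$, then
\begin{equation}\label{quad}
\sup_{t\in\R}\,\av{(D_{u(t)}-\eps)_+}\leq C(\Sigma,\eps)\sum_{j=0}^{2g}\av{|w^{(j)}|^2}.
\end{equation}
\end{thm}

So after a perturbation of amplitude $\delta$, the part of the line on which the solution is visibly off the torus has density $O(\delta^2)$ at all times. This is a statement about densities. It gives no information on a set of density zero, and so it complements \cite{BdR} without containing it.

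The constraints can also be replaced by arbitrary multipliers.

\begin{cor}\label{free}
Let $n$ be even and $\alpha_0,\dots,\alpha_n\in\R$. There is a unique finite-gap set $\Sigma$, of genus at most $n/2$, such that the minimizers of $E_{n+1}+\sum_{j\leq n}\alpha_jE_j$ over $C_b^\infty$ are exactly the functions with $\av{D_u}=0$.
\end{cor}

Section~\ref{s2} collects the classical spectral theory that we use. Section~\ref{s3} proves Theorem~\ref{A}. There the Herglotz property of the Green's function yields a Liouville theorem for $\nabla h_{n+1}(u)=0$, and the blow-up method of \cite{GS,PQS} turns it into \eqref{universal}.

Section~\ref{s4} gives a trace formula with nonnegative terms and uses it to describe the constraints. The trace formula belongs to a known circle of ideas. Finite-gap minimizers appear in the work of Belokolos \cite{Bel} and Krichever \cite{Kr} on the Peierls model, and positive sum rules for isospectral tori of Jacobi matrices appear in \cite{DKS,Yu}. For ergodic potentials, the case of equality could be read off from Kotani's theory \cite{Ko}.

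Stability requires more than the case of equality, because we have no pointwise bounds that are uniform in time. In Section~\ref{s5} we show that $\T_\Sigma$ is precisely the set of functions whose energy cannot be lowered by a compactly supported change; these are the minimal solutions in the sense of Moser \cite{Mo}. In Section~\ref{s6} we lower the energy wherever $u$ is far from the torus, at every length scale, and use the trace formula to bound the total gain. This step takes the place of concentration compactness.

\section{Preliminaries}\label{s2}

Give $u^{(j)}$ the weight $j+2$. Then $h_j$ is homogeneous of weight $2j+2$, and
\[
h_{n+1}=\tfrac12(u^{(n)})^2+\text{a polynomial in }u,\dots,u^{(n-1)}.
\]
By Young's inequality, for every $\eta>0$,
\begin{equation}\label{young}
|h_{n+1}(u)|\leq C\Phi_n(u),\qquad|h_j(u)|\leq\eta\Phi_n(u)+C_\eta\quad(j\leq n).
\end{equation}
The variational derivatives satisfy $\nabla h_0=\frac12$ and the Lenard recursion \cite{Lax,GH}
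\begin{equation}\label{lenard}
(\nabla h_{j+1})'=(-\partial_x^3+4u\partial_x+2u')\nabla h_j.
\end{equation}

We write $\kappa=\sqrt{-z}$ with $\Re\kappa>0$. For $u\in C_b^\infty$, let $G(z,x)$ be the diagonal of the kernel of $(H_u-z)^{-1}$. As a function of $z$ it is the Stieltjes transform of a positive measure. The atom of that measure at $\nu$ is $\psi(x)^2$ if $\nu$ is an eigenvalue with normalized eigenfunction $\psi$, and is zero otherwise. The spectrum is the closure of the union over $x$ of the supports of these measures.

For $z$ below the spectrum, $G=\psi_+\psi_-$, where $\psi_\pm$ are suitably normalized solutions that decay at $\pm\infty$. The three products $\psi_+^2$, $\psi_+\psi_-$, $\psi_-^2$ span the solutions of
\begin{equation}\label{third}
-f'''+4(u-z)f'+2u'f=0,
\end{equation}
so its bounded solutions are the multiples of $G$. Equation \eqref{third} has the first integral
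\[
\mathcal Q[f]=(u-z)f^2+\tfrac14(f')^2-\tfrac12ff'',
\]
and $\mathcal Q[G]=\frac14$. Finally,
\begin{equation}\label{Gasym}
2\kappa G(z,x)=1-\tfrac12u(x)\kappa^{-2}+o(\kappa^{-2})\qquad\text{as }z\to-\infty.
\end{equation}

To a finite-gap set $\Sigma$ we attach
\[
R(z)=\prod_{j=0}^{2g}(\lambda_j-z),\qquad r(z)=\sqrt{R(z)},
\]
where $r$ is holomorphic off $\Sigma$ and positive on $(-\infty,\lambda_0)$. The gaps are $J_0=(-\infty,\lambda_0)$ and $J_i=(\lambda_{2i-1},\lambda_{2i})$ for $1\leq i\leq g$. Note that if $2r(z)G(z,x)$ is a real polynomial in $z$ for each $x$, then $u\in\T_\Sigma$.

There are unique real polynomials $P$ and $S$, each with leading term $(-z)^g$, such that
\begin{equation}\label{PS}
\int_{J_i}\frac Pr\,d\lambda=0,\qquad\int_{J_i}Sr\,d\lambda=0\qquad(1\leq i\leq g).
\end{equation}
Indeed, either set of conditions forces a zero in each bounded gap, so no nonzero polynomial of lower degree satisfies it. Put
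\[
\Lambda_\Sigma(z)=-\int_{\lambda_0}^z\frac{P}{2r}\,d\zeta,\qquad\Im z\geq0.
\]

\begin{prop}[Finite-gap theory; see \cite{DMN,FFM,GH,JM}]\label{fg}
There are $\omega\in\R^g$ and a real-analytic function $Q$ on $\R^g/\mathbb Z^g$ such that $\T_\Sigma$ consists of the functions $x\mapsto Q(\theta+\omega x)$. Uniformly on $\T_\Sigma$, the averages of $h_j$ over long intervals converge to numbers $e_j(\Sigma)$, and
\begin{equation}\label{exp}
\Lambda_\Sigma(z)=\kappa+\frac1\kappa\sum_{j\geq0}\frac{e_j(\Sigma)}{(4z)^j}\qquad\text{for large }|z|.
\end{equation}
In the upper half-plane, $\Re\Lambda_\Sigma>0$ and $\Im\Lambda_\Sigma'<0$. On $\R$ we have $\Lambda_\Sigma=\gamma_\Sigma-i\pi\N_\Sigma$, where $\gamma_\Sigma$ vanishes precisely on $\Sigma$, while $\N_\Sigma$ is zero on $J_0$, constant on each gap, and strictly increasing on each band.
\end{prop}

\begin{prop}[Floquet theory; see \cite{JM,Kor,Mar}]\label{floquet}
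The Floquet exponent $\Lambda$ of a smooth periodic potential $p$ is holomorphic in the upper half-plane and continuous up to $\R$. On $\R$ it equals $\gamma-i\pi\N$, where $\gamma\geq0$ and $\N$ is the integrated density of states. Along a sequence of semicircles with radii tending to infinity, $\Lambda$ has the uniform asymptotic expansion \eqref{exp}, with $E_j(p)$ in place of $e_j(\Sigma)$.
\end{prop}

To \emph{periodize} a smooth function $u$ from $[a,b]$ means to multiply it by a standard cutoff that equals one on $[a,b]$ and is supported in $(a-1,b+1)$, and then to extend it with period $b-a+2$. The integral of $h_j$ over one period differs from $\int_a^bh_j(u)$ by an amount that is controlled by the derivatives of $u$ on the two adjoining unit intervals.

We also need a form of the doubling lemma from \cite{PQS}.

\begin{lem}\label{double}
Let $k\geq1$, and let $\rho$ be continuous with values in $(0,\infty]$ on the interval $|y-x|\leq2k\rho(x)$, where $\rho(x)<\infty$. Then there is $y$ such that
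\[
|y-x|+2k\rho(y)\leq2k\rho(x)\quad\text{and}\quad\rho\geq\tfrac12\rho(y)\text{ on }[y-k\rho(y),y+k\rho(y)].
\]
\end{lem}
\begin{proof}
Start with $y=x$. If the second property fails, replace $y$ by a point at which it fails. This preserves the first property and at least halves $\rho(y)$. The process stops because $\rho$ has a positive minimum on the interval.
\end{proof}

\section{Critical points}\label{s3}

We begin with solutions that are assumed to be bounded.

\begin{lem}\label{bounded}
Let $u\in C_b^\infty$ solve \eqref{LN}. Then there are a finite-gap set $\Sigma$ of genus $g$ and eigenvalues $\nu_1,\dots,\nu_N\notin\Sigma$, with $N\leq n-g$, such that
\begin{equation}\label{green}
2r(z)G(z,x)=A(z,x)+\sum_{i=1}^N\frac{2r(\nu_i)\psi_i(x)^2}{\nu_i-z}.
\end{equation}
Here $A$ is a real polynomial in $z$ with leading term $(-z)^g$. Conclusions (2) and (3) of Theorem~\ref{A} hold for $u$.
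\end{lem}
\begin{proof}
Set $\alpha_{n+1}=1$ and form the classical polynomial
\[
F(z,x)=2(-4)^{-n}\sum_{k=1}^{n+1}\alpha_k\sum_{j=0}^{k-1}(4z)^{k-1-j}\nabla h_j(u)=(-z)^n+\cdots.
\]
By \eqref{lenard}, the operator in \eqref{third} maps the inner sum to $(\nabla h_k)'$. Hence $F$ solves \eqref{third}, and
\[
\cR(z):=\mathcal Q[F]=(-z)^{2n+1}+\cdots
\]
is a real polynomial independent of $x$. Since $F$ is bounded in $x$, we have $F=2\sqrt{\cR}\,G$ for large negative $z$. So $\cR=(F/2G)^2$ off the real axis, and the non-real zeros of $\cR$ have even order. The zeros of odd order are therefore the edges of a finite-gap set $\Sigma$. We obtain
\begin{equation}\label{factor}
\cR=R\Delta^2,\qquad2rG=F/\Delta,
\end{equation}
where $\Delta$ is a real polynomial with leading term $(-z)^{n-g}$.

Consider a pole $\nu$ of $F(\cdot,x)/\Delta$. It is real, and $(\nu-z)G(z,x)$ has a finite real limit as $z\to\nu$ vertically. At an edge of $\Sigma$ we would have $|G|\gtrsim|z-\nu|^{-3/2}$. In the interior of $\Sigma$, $G$ would have a pole with purely imaginary leading coefficient. Both are impossible. So $\nu$ lies outside $\Sigma$, the pole is simple, and $\nu$ is an eigenvalue. This proves \eqref{green}, with the $\nu_i$ among the zeros of $\Delta$, and it identifies the spectrum.

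A limit of translates of $u$ solves \eqref{LN} with the same $\cR$, and its polynomial $F$ is the corresponding limit. Since $\psi_i\to0$ at $\pm\infty$, \eqref{green} and \eqref{factor} show that such a limit lies in $\T_\Sigma$. So does $u$ if $N=0$. This gives (2).

If $u$ tends to zero at one end, then $0\in\T_\Sigma$. Thus $\Sigma=[0,\infty)$, $r=\kappa$ and $A=1$. Comparing \eqref{green} with \eqref{Gasym} gives
\begin{equation}\label{squares}
u=-4\sum_{i=1}^N\sqrt{-\nu_i}\,\psi_i^2.
\end{equation}
Hence $u\to0$ at both ends, the $\psi_i$ decay exponentially, and $u$ is Schwartz. Let $f\sim e^{ikx}$ be the right Jost solution and $b(k)$ the right reflection coefficient. For $k>0$,
\[
G(k^2+i0,x)=\tfrac{i}{2k}\big(|f(x)|^2+b(k)f(x)^2\big).
\]
By \eqref{green} this is purely imaginary for all $x$, and letting $x\to\infty$ shows $b(k)=0$. So $u$ is a multisoliton of degree $N\leq n$.
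\end{proof}

Next comes the Liouville theorem that rules out all other behavior.

\begin{lem}\label{liouville}
If $u\in C_b^\infty$ and $\nabla h_{n+1}(u)=0$, then $u=0$.
\end{lem}
\begin{proof}
By \eqref{lenard}, the formal series $f=2\sum_{j\geq0}(4z)^{-j}\nabla h_j$ solves \eqref{third} for every smooth potential. The coefficients of $\mathcal Q[f]+z$ are differential polynomials of positive weight whose derivatives vanish identically, so $\mathcal Q[f]=-z$. Our hypothesis gives $F=(-z)^n(f+O(z^{-n-2}))$. Therefore $\cR=(-z)^{2n+1}(1+O(z^{-n-2}))$, and by \eqref{factor},
\[
\varphi(z):=\frac{\kappa^{2n+1}}{r(z)}=\Delta(z)+O(z^{-g-2}).
\]
The singularities of $\varphi$ on $\R$ are integrable. Integrating over the boundary of a large upper half-disk, we find
\[
\int_\R p(\lambda)\Im\varphi(\lambda+i0)\,d\lambda=0
\]
for every real polynomial $p$ of degree at most $g$.

Apart from finitely many points, $\Im\varphi$ vanishes outside $U=\{\lambda:\lambda R(\lambda)>0\}$, and it has a fixed nonzero sign on each component of $U$. The polynomial $\lambda R(\lambda)$ has degree $2g+2$ and is negative near $\pm\infty$, so $U$ has at most $g+1$ components. We may thus choose $p$ to have the sign of $\Im\varphi$ throughout $U$. It follows that $U$ is empty.

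As $R$ has simple real zeros, this means $R=-z$. Then $\Delta=\varphi=(-z)^n$ has no zeros outside $\Sigma$, so $N=0$. Now \eqref{green} reads $2\kappa G=1$, and \eqref{Gasym} gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The weak equation has the form $\partial_x^nu^{(n)}=\sum_{j<n}\partial_x^jp_j$, where the $p_j$ are polynomials in $u,\dots,u^{(n-1)}$. Integrating $n$ times shows $u^{(n)}\in C^1$, and iterating shows that $u$ is smooth.

Let $m_u$ denote the left side of \eqref{universal}. If that estimate were false, there would be solutions $u_k$ and points $x_k$ violating it with $C=2k$. Apply Lemma~\ref{double} to $\rho=1/m_{u_k}$ at $x_k$, obtaining $y_k$, and put
\[
\ell_k=\rho(y_k),\qquad v_k(x)=\ell_k^2u_k(y_k+\ell_kx).
\]
Then $m_{v_k}(0)=1$ and $m_{v_k}\leq2$ on $[-k,k]$. The function $v_k$ solves \eqref{LN} with the $j$th coefficient multiplied by $\ell_k^{2n+2-2j}$, and these new coefficients tend to zero. The equation bounds all higher derivatives of $v_k$. So a subsequence converges in $C^\infty_{\rm loc}$ to some $v\in C_b^\infty$ with $\nabla h_{n+1}(v)=0$ and $m_v(0)=1$. This contradicts Lemma~\ref{liouville} and proves (1).

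When $I=\R$, part (1) and the equation give $u\in C_b^\infty$, and Lemma~\ref{bounded} applies.
\end{proof}

\section{The conserved densities}\label{s4}

In this section we attach to each $\Sigma$ a combination of the densities whose mean is nonnegative. We then use these combinations to determine which constraints finite-gap potentials attain.

Let $W=Sr$, with $S$ as in \eqref{PS}, and let $s_i$ be the zero of $S$ in $J_i$. Counting the factors that change sign, we see that $W>0$ on $J_0$, that $W$ has the sign of $\lambda-s_i$ on $J_i$, and that $W(\lambda+i0)=-i|W|$ on $\Sigma$. Near infinity, $W/\kappa=\sum_{k\geq0}w_kz^{2g-k}$ with real coefficients and $w_0=1$. For a sequence $e=(e_0,e_1,\dots)$ define
\[
\ell_\Sigma(e)=\sum_{j=0}^{2g+1}4^{2g+1-j}w_{2g+1-j}\big(e_j-e_j(\Sigma)\big),\qquad L_\Sigma(u)=\ell_\Sigma\big(h_0(u),h_1(u),\dots\big).
\]
Thus $L_\Sigma$ is $h_{2g+1}$ plus a combination of earlier densities and a constant. It has mean zero on $\T_\Sigma$. For $g=0$ it is $\frac12(u-\lambda_0)^2$.

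\begin{prop}[Trace formula]\label{trace}
Let $\Lambda$ be the Floquet exponent of a smooth periodic potential, or the function $\Lambda_{\Sigma'}$ of a finite-gap set. Let $e$ be the sequence of coefficients in its expansion \eqref{exp}, and let $\gamma-i\pi\N$ be its boundary value. With the convention $\N(s_0)=0$,
\[
4^{-2g-1}\ell_\Sigma(e)=\frac1\pi\int_\Sigma|W|\gamma\,d\lambda+\sum_{i=0}^g\int_{J_i}|W|\,|\N-\N(s_i)|\,d\lambda.
\]
\end{prop}
\begin{proof}
On the large semicircles of Proposition~\ref{floquet}, the function $Y=W(\Lambda-\Lambda_\Sigma)$ equals a real polynomial plus $4^{-2g-1}\ell_\Sigma(e)z^{-1}+O(z^{-2})$. By Cauchy's theorem, $4^{-2g-1}\ell_\Sigma(e)$ is the limit of the integrals of $-\frac1\pi\Im Y$ over their diameters.

On $\Sigma$ we have $-\Im Y=|W|\gamma$. On a gap we have $-\Im Y=\pi W(\N-\N_\Sigma)$. For $i\geq1$, \eqref{PS} allows us to replace the constant $\N_\Sigma$ on $J_i$ by $\N(s_i)$. The integrand is then nonnegative, because $\N$ is nondecreasing.
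\end{proof}

Two consequences will be used repeatedly:
\begin{gather}
\int_0^TL_\Sigma(p)\,dx\geq0\quad\text{for every smooth $p$ of period $T$},\label{per}\\
\ell_\Sigma(e(\Sigma'))>0\quad\text{for every finite-gap set }\Sigma'\neq\Sigma.\label{strict}
\end{gather}
For \eqref{strict}, note that the first integral in the trace formula vanishes only if $\Sigma\subset\Sigma'$, and the others only if $\Sigma'\subset\Sigma$.

Consider the map $\Sigma\mapsto(e_0(\Sigma),\dots,e_{2g}(\Sigma))$ on sets of genus $g$. It is a continuous function of the $2g+1$ edges. It is also injective: if two different sets had the same image, \eqref{strict} would show that each has the larger $e_{2g+1}$. By invariance of domain it is a homeomorphism onto an open set $\cO_g\subset\R^{2g+1}$. Let $C_g:\cO_g\to\R$ be the continuous function given by $e_{2g+1}(\Sigma)$. If a sequence $e$ begins with the point of $\cO_g$ that corresponds to $\Sigma$, then
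\begin{equation}\label{step}
\ell_\Sigma(e)=e_{2g+1}-C_g(e_0,\dots,e_{2g}).
\end{equation}

\begin{prop}[The set of constraints]\label{moments}
We have $\cO_0=\R$, and $\cO_{g+1}$ equals
\[
\cU_{g+1}:=\big\{(e_0,\dots,e_{2g+2}):(e_0,\dots,e_{2g})\in\cO_g,\ e_{2g+1}>C_g(e_0,\dots,e_{2g})\big\}.
\]
\end{prop}

This is the pattern of the Hamburger moment problem, in which free moments alternate with moments that are bounded below. In fact the $e_j$ are moments. Define the positive measure
\[
d\tau_\Sigma=\sqrt{|\lambda|}\,\big(\N_\Sigma1_{\lambda<0}+\tfrac1\pi\gamma_\Sigma1_{\lambda>0}\big)\,d\lambda.
\]
It is supported in the convex hull of $0$ and the edges. Comparing imaginary parts on $\R$ and using \eqref{exp}, we obtain
\begin{equation}\label{tau}
\kappa(\Lambda_\Sigma-\kappa)=e_0(\Sigma)+\int\frac{d\tau_\Sigma(\lambda)}{z-\lambda},\qquad e_{j+1}(\Sigma)=4^{j+1}\int\lambda^j\,d\tau_\Sigma.
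\end{equation}

\begin{lem}\label{degenerate}
Let $\Sigma_k$ have genus $g$, with $e_0(\Sigma_k)$ and $e_1(\Sigma_k)$ bounded. Along a subsequence the edges converge in $[-\infty,\infty]$, and there is a finite-gap set $\Sigma$ with $e_0(\Sigma_k)\to e_0(\Sigma)$ and $\tau_{\Sigma_k}\to\tau_\Sigma$ vaguely. The genus of $\Sigma$ is at most $g$. It equals $g$ only if the edges of $\Sigma_k$ converge to those of $\Sigma$. It is at most $g-2$ if edges escape to both $-\infty$ and $+\infty$.
\end{lem}
\begin{proof}
Pass to a subsequence along which $e_0$, the measures, the edges and the zeros of $P$ all converge. By \eqref{tau}, $\Lambda_{\Sigma_k}\to\Lambda$ in the upper half-plane, where $\Lambda=\kappa+O(1/\kappa)$ non-tangentially at infinity. Moreover $\Re\Lambda\geq0$ and $\Im\Lambda'\leq0$.

Let $Z$ be the set of finite limits of edges. The functions $\varrho_k=(\Lambda_{\Sigma_k}')^2$ are rational, of fixed degree, and their zeros and poles converge. So they converge locally uniformly on $\C\setminus Z$ to a real rational function $\varrho=(\Lambda')^2\sim-1/(4z)$, which has even order at each point outside $Z$.

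The poles of $\varrho$ are simple. Indeed, a pole of order three or more is incompatible with $\Im\Lambda'\leq0$. At a double pole $a$, that inequality would give $\Lambda'\sim c/(z-a)$ with $c>0$, and then $\Re\Lambda\to-\infty$.

Let $\Sigma$ be the closure of $\{\lambda\in\R\setminus Z:\varrho(\lambda)<0\}$. It is a finite-gap set whose edges are the points where $\varrho$ has odd order. With $r$ now attached to $\Sigma$, it follows that $-2r\Lambda'$ is a real polynomial with the same leading term as $P$. In particular $\Lambda$ is continuous up to $\R$. If $\lambda\notin Z$ and $\varrho(\lambda)<0$, then $\lambda\in\Sigma_k$ for large $k$, and so $\Re\Lambda(\lambda)=0$. Hence $\Re\Lambda=0$ on $\Sigma$. This is the first condition in \eqref{PS}, so $\Lambda'=\Lambda_\Sigma'$. The asymptotics give $\Lambda=\Lambda_\Sigma$, and \eqref{tau} identifies the limits of $e_0$ and $\tau$.

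The edges of $\Sigma$ lie in $Z$, which proves the first two claims about the genus. A fixed, very negative $\lambda$ lies in a gap of $\Sigma_k$ for large $k$, and a fixed, very large $\lambda$ lies in a band. So the number of edges escaping in each direction is even. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{moments}]
In genus zero $e_0=\lambda_0/2$, so $\cO_0=\R$. Assume that $\cO_k=\cU_k$ for $1\leq k\leq g$. Applying \eqref{strict} and \eqref{step} successively in genus $0,\dots,g$ gives $\cO_{g+1}\subset\cU_{g+1}$. The set $\cU_{g+1}$ is connected and $\cO_{g+1}$ is open, so it remains to show that $\cO_{g+1}$ is relatively closed.

Let $\Sigma_k$ have genus $g+1$ and suppose that $e_j(\Sigma_k)\to e_j$ for $j\leq2g+2$, with limit in $\cU_{g+1}$. Take $\Sigma$ from Lemma~\ref{degenerate}. If its genus is $g+1$ we are done, so suppose it is smaller. The integrals $\int(1+\lambda^{2g})\,d\tau_{\Sigma_k}$ are bounded, and therefore $e_j(\Sigma)=e_j$ for $j\leq2g$.

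A set of genus $g'<g$ has $e_{2g'+1}=C_{g'}(e_0,\dots,e_{2g'})$, which the inductive hypothesis excludes on $\cO_g$. So $\Sigma$ has genus exactly $g$. By Lemma~\ref{degenerate}, the supports of the $\tau_{\Sigma_k}$ are then uniformly bounded on one side. Since $e_{2g+2}(\Sigma_k)$ is bounded, so is $\int|\lambda|^{2g+1}\,d\tau_{\Sigma_k}$. This gives
\[
e_{2g+1}=e_{2g+1}(\Sigma)=C_g(e_0,\dots,e_{2g}),
\]
contrary to the definition of $\cU_{g+1}$.
\end{proof}

\section{Ground states}\label{s5}

Fix $\Sigma$ of genus $g\geq1$, and write $n=2g$, $L=L_\Sigma$ and $\T=\T_\Sigma$. For compactly supported $w$ put
\[
\mathcal E(u;w)=\int\big[L(u+w)-L(u)\big]\,dx.
\]
We call $u\in H^n_{\rm loc}(\R)$ a \emph{ground state} of $L$ if $\mathcal E(u;w)\geq0$ for all $w\in C_c^\infty$.

\begin{thm}\label{ground}
The ground states of $L$ are exactly the elements of $\T$.
\end{thm}

One inclusion is contained in the next lemma, which also shows that creating an eigenvalue has a definite cost.

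\begin{lem}\label{cost}
For $q\in\T$ and $w\in C_c^\infty$ we have $\mathcal E(q;w)\geq0$. For each real $\nu\notin\Sigma$ there are $c,\eta>0$, independent of $q$ and $w$, such that $\mathcal E(q;w)\geq c$ whenever some $\phi\in C_c^\infty$ satisfies $\|(H_{q+w}-\nu)\phi\|_2<\eta\|\phi\|_2$.
\end{lem}
\begin{proof}
Let $w$, and $\phi$ if present, be supported in $(-A,A)$, and let $\delta>0$ be small. As $q$ is quasi-periodic, there are $a_1<a_2<\cdots$ with $\|q(\cdot+a_k)-q\|_{C_b^n}<\delta$ whose consecutive differences are bounded and exceed $2A$. Periodize $q+\sum_{k\leq K}w(\cdot-a_k)$ from $[a_1-A,a_K+A]$. This gives a potential $p$ of period $T=O(K)$. Since $L(q)$ has mean zero,
\[
\int_0^TL(p)\,dx=K\big(\mathcal E(q;w)+O(\delta)\big)+o(K)\qquad\text{as }K\to\infty.
\]
The first claim follows from \eqref{per} on letting $K\to\infty$ and then $\delta\to0$.

For the second, choose $\eta$ so that $[\nu-2\eta,\nu+2\eta]$ lies in a gap $J_i$. The $K$ functions $\phi(\cdot-a_k)$ have disjoint supports within one period. For small $\delta$, every nonzero $f$ in their span satisfies $\|(H_p-\nu)f\|_2<\eta\|f\|_2$. So each Floquet fiber of $H_p$ has at least $K$ eigenvalues in $(\nu-\eta,\nu+\eta)$, and
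\[
\N(\nu+\eta)-\N(\nu-\eta)\geq K/T.
\]
Hence $|\N-\N(s_i)|\geq K/(2T)$ on one of the intervals $[\nu-2\eta,\nu-\eta]$ and $[\nu+\eta,\nu+2\eta]$. Proposition~\ref{trace} now gives $\int_0^TL(p)\geq cK$, where $c>0$ depends only on $\Sigma$, $\nu$ and $\eta$.
\end{proof}

In particular, $\nabla L(q)=0$ for $q\in\T$. We use this to show that a slow excursion along the torus costs nothing in the limit.

\begin{lem}\label{slow}
Let $\chi\in C_c^\infty(\R)$ and $v_s(x)=Q(\theta+\omega x+s\chi(x/T)a)$. Then
\[
\int\big[L(v_1)-L(v_0)\big]\,dx\to0\qquad\text{as }T\to\infty,
\]
uniformly in $\theta$ and in $a\in[-1,1]^g$.
\end{lem}
\begin{proof}
Let $\Theta(x)$ be the argument of $Q$. Since $\nabla L$ vanishes on $\T$,
\[
\nabla L(v_s)=sT^{-1}\chi'(x/T)\,a\cdot B(\Theta(x))+O(T^{-2})
\]
for a smooth vector-valued function $B$ on the torus. Multiply by $\partial_sv_s$ and integrate. We find
\[
\frac d{ds}\int\big[L(v_s)-L(v_0)\big]\,dx=s\int\chi(y)\chi'(y)\,b\big(\theta+T\omega y+s\chi(y)a\big)\,dy+O(T^{-1}),
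\]
where $b=(a\cdot B)(a\cdot\nabla Q)$. Expand $b$ in its Fourier series, whose coefficients decay rapidly, uniformly in $a$. A mode $k$ with $k\cdot\omega\neq0$ contributes $o(1)$, by an integration by parts. A mode with $k\cdot\omega=0$ contributes zero, because its integrand is the $y$-derivative of a function of $\chi(y)$. Now integrate over $s\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ground}]
Let $u$ be a ground state. It solves an equation of the form \eqref{LN}. By Theorem~\ref{A} it lies in $C_b^\infty$, and its translates accumulate at $\pm\infty$ on some torus $\T_{\Sigma'}$. Consequently
\[
\int_{-T}^TL(u)\,dx=2T\ell_\Sigma(e(\Sigma'))+o(T).
\]
Replacing $u$ on $[-T,T]$ by an element of $\T$ shows that the left side is at most $o(T)$. By \eqref{strict}, $\Sigma'=\Sigma$.

It remains to exclude an eigenvalue $\nu\notin\Sigma$. For large $T$, choose $\theta_\pm\in[0,1]^g$ so that $u-Q(\theta_\pm+\omega x)$ is $o(1)$ in $C^n$ on the interval $|x\mp T|\leq1$. Apply Lemma~\ref{slow} with $\theta=\theta_-$, $a=\theta_+-\theta_-$, and a function $\chi$ supported in $(-\frac12,3)$ and equal to one on $[\frac12,2]$. Then $u-v_1$ is $o(1)$ in $C^n$ near both $T$ and $-T$. Since $u$ is a ground state,
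\[
\int_{-T}^TL(u)\,dx\leq\int_{-T}^TL(v_1)\,dx+o(1).
\]
Using cutoffs, let $\tilde u$ equal $u$ on $[-T,T]$ and $v_1$ outside $[-T-1,T+1]$. Then $w=\tilde u-v_0$ belongs to $C_c^\infty$, and
\[
\mathcal E(v_0;w)\leq\int\big[L(v_1)-L(v_0)\big]\,dx+o(1)=o(1).
\]
On the other hand, a fixed truncation of the eigenfunction of $H_u$ serves as $\phi$ in Lemma~\ref{cost} for all large $T$. So $\mathcal E(v_0;w)\geq c$, a contradiction. Thus $N=0$, and $u\in\T$ by Theorem~\ref{A}.
\end{proof}

\section{Global minimizers and orbital stability}\label{s6}

The remaining theorems follow from a two-sided comparison between the mean of $L_\Sigma$ and the mean distance to the torus. Its constants do not depend on any norm of $u$.

\begin{thm}\label{coercive}
For each finite-gap set $\Sigma$ and each $\eps>0$ there is $C_\eps$ such that all $u\in C_b^\infty$ satisfy
\begin{gather}
\av{(D_u-\eps)_+}\leq C_\eps\av{L_\Sigma(u)},\label{lower}\\
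\av{L_\Sigma(u)}\leq\eps+C_\eps\av{D_u}.\label{upper}
\end{gather}
Moreover, $\av{D_u}=0$ implies $E_j(u)=e_j(\Sigma)$ for every $j$.
\end{thm}

In genus zero $\av{D_u}=4\av{L_\Sigma(u)}$, which gives \eqref{lower}. For its proof we therefore keep the notation of Section~\ref{s5}, and write $\Phi=\Phi_n$.

\begin{lem}\label{compact}
Let $L_k=h_{n+1}+\sum_{j\leq n}\alpha_j^kh_j$, with coefficients converging to those of $L_\infty$. Let $v_k$ be bounded in $H^n_{\rm loc}(\R)$. Suppose that for each $A$,
\[
\int\big[L_k(v_k+w)-L_k(v_k)\big]\,dx\geq-o(1)
\]
uniformly over $w\in H^n(\R)$ supported in $[-A,A]$. Then a subsequence converges strongly in $H^n_{\rm loc}$ to a ground state of $L_\infty$.
\end{lem}
\begin{proof}
Along a subsequence, $d_k=v_k-v$ tends to zero weakly in $H^n_{\rm loc}$ and strongly in $C^{n-1}_{\rm loc}$ for some $v$. Take $w,\chi\in C_c^\infty$ with $0\leq\chi\leq1$, and test the hypothesis with $w-\chi d_k$. The $n$th derivative enters $L_k$ only through $\frac12(u^{(n)})^2$, so
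\[
\frac12\int\big(1-(1-\chi)^2\big)|d_k^{(n)}|^2\,dx\leq\int\big[L_\infty(v+w)-L_\infty(v)\big]\,dx+o(1).
\]
This shows that $v$ is a ground state. The choice $w=0$ gives strong convergence.
\end{proof}

We assign to $u$ a local length scale $\rho(x)=\rho_u(x)$, the unique positive solution of
\begin{equation}\label{scale}
\rho^{2n+3}\int_{x-\rho}^{x+\rho}\big(1+\Phi(u)\big)\,dy=1.
\end{equation}
Clearly $\rho<1$. Comparing nested intervals shows that $\rho$ is $1$-Lipschitz. Let $2\rho_0>0$ be the minimum of $\rho_q(0)$ over $q\in\T$. Given $\eps$, define the \emph{bad set}
\[
\mathcal B=\{x:D_u(x)>\eps\text{ or }\rho(x)<\rho_0\}.
\]
Near each bad point the energy can be lowered by an amount comparable to the integral in \eqref{scale}.

\begin{lem}\label{surgery}
There is $K=K(\Sigma,\eps)\geq1$ with the following property. For every smooth $u$ and every $x\in\mathcal B$, there is $w\in C_c^\infty$ supported in $I_x=(x-K\rho(x),x+K\rho(x))$ such that
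\[
\mathcal E(u;w)\leq-K^{-1}\rho(x)^{-2n-3}.
\]
\end{lem}
\begin{proof}
Suppose that this fails with $K=k^2$ for a function $u_k$, at the bad point $x=0$. Write $\rho_k=\rho_{u_k}$. By density,
\begin{equation}\label{almost}
\mathcal E(u_k;w)\geq-k^{-2}\rho_k(0)^{-2n-3}
\end{equation}
for all $w\in H^n$ with compact support in $|x|<k^2\rho_k(0)$.

First suppose that $\rho_k$ is bounded below on each compact set, uniformly in $k$. Then $u_k$ is bounded in $H^n_{\rm loc}$. By Lemma~\ref{compact} and Theorem~\ref{ground}, a subsequence converges strongly to some $q\in\T$. Hence $D_{u_k}(0)\to0$ and $\rho_k(0)\to\rho_q(0)\geq2\rho_0$. So $0$ is not a bad point for large $k$, a contradiction.

Otherwise, along a subsequence there are $x_k$ with
\[
\rho_k(x_k)\to0,\qquad\rho_k(x_k)\leq\rho_k(0),\qquad|x_k|\leq C\rho_k(0).
\]
(If $\liminf\rho_k(0)=0$, take $x_k=0$.) Let $y_k$ be given by Lemma~\ref{double} at $x_k$, and set
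\[
\ell_k=\rho_k(y_k)\to0,\qquad v_k(x)=\ell_k^2u_k(y_k+\ell_kx).
\]
Since $\rho_k\geq\ell_k/2$ within distance $k\ell_k$ of $y_k$, \eqref{scale} shows that $v_k$ is bounded in $H^n_{\rm loc}$. It also gives
\[
\int_{-1}^1\Phi(v_k)\,dx=1-2\ell_k^{2n+4}\to1.
\]
For large $k$, the interval $|x-y_k|\leq k\ell_k$ lies in the region where \eqref{almost} holds. Rescaling \eqref{almost} and using $\ell_k\leq\rho_k(0)$, we obtain the hypothesis of Lemma~\ref{compact} with error at most $k^{-2}$ and with $L_\infty=h_{n+1}$. The strong limit is a nonzero solution of $\nabla h_{n+1}(v)=0$ on $\R$. This contradicts \eqref{universal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coercive}]
We begin with \eqref{lower}. Let $I$ be a bounded interval. Choose points $x_1,x_2,\dots$ in $\mathcal B\cap I$ successively. At step $m$, the candidates are the points $x$ for which $I_x$ misses $I_{x_1},\dots,I_{x_{m-1}}$. We pick a candidate for which $\rho_m:=\rho(x_m)$ is at most twice the infimum of $\rho$ over all candidates. The process stops, since $\rho$ is bounded below for $u\in C_b^\infty$.

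For $x\in\mathcal B\cap I$, take the first $m$ such that $I_x$ meets $I_{x_m}$. Then $\rho_m\leq2\rho(x)$ and $|x-x_m|\leq3K\rho(x)$. Therefore
\[
\int_{\mathcal B\cap I}\rho^{-2n-4}\,dx\leq C_\eps\sum_m\int_\R\frac{dx}{(\rho_m+|x-x_m|)^{2n+4}}\leq C_\eps\sum_m\rho_m^{-2n-3}.
\]
Make the change from Lemma~\ref{surgery} on each of the disjoint intervals $I_{x_m}$. Periodize the result from the $K$-neighborhood of $I$, outside of which nothing was changed. By \eqref{per},
\[
0\leq\int_IL(u)\,dx-K^{-1}\sum_m\rho_m^{-2n-3}+O(1).
\]
Here and below, $O(1)$ may depend on $u$ and $\eps$ but not on $I$. We conclude that
\begin{equation}\label{badsum}
\int_{\mathcal B\cap I}\rho^{-2n-4}\,dx\leq C_\eps\int_IL(u)\,dx+O(1).
\end{equation}

To pass from $\rho$ to $D_u$, note that $|y-t|<\rho(t)/2$ implies $|y-t|<\rho(y)<\frac32\rho(t)$. So \eqref{scale} and Fubini's theorem give
\[
\int_{x-2}^{x+2}\rho^{-2n-4}\,dy=\int_{x-2}^{x+2}\frac1{\rho(y)}\int_{|t-y|<\rho(y)}(1+\Phi(u))\,dt\,dy\geq\frac23\int_{x-1}^{x+1}(1+\Phi(u))\,dt.
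\]
The last integral controls $D_u(x)$, and $\rho\geq\rho_0$ off $\mathcal B$. Thus
\[
D_u(x)\leq C+C\int_{\mathcal B\cap[x-2,x+2]}\rho^{-2n-4}\,dy.
\]
Integrate this over $\mathcal B\cap I$, use $\rho<1$, and apply \eqref{badsum} to the $2$-neighborhood of $I$. The result is
\[
\int_I(D_u-\eps)_+\,dx\leq C_\eps\int_IL(u)\,dx+O(1).
\]
Take $I=[a,a+T]$, apply the mean in $a$, divide by $T$, and let $T\to\infty$. This proves \eqref{lower}.

We turn to \eqref{upper}, allowing any genus. Choose $T\geq1$ so that $T^{-1}\int_0^TL(q)\leq\eps/2$ for all $q\in\T$. We claim that there is $\delta>0$ such that
\[
\int_0^TD_u\,dx\leq\delta\quad\Longrightarrow\quad\frac1T\int_0^TL(u)\,dx\leq\eps.
\]
Indeed, suppose that $\int_0^TD_{u_k}\to0$. Along a subsequence $D_{u_k}\to0$ almost everywhere on $[0,T]$. Passing to a further subsequence, we can cover $[0,T]$ by finitely many overlapping open intervals, on each of which $u_k$ converges in $H^n$ to an element of $\T$. These elements are analytic, so they coincide. Thus $u_k$ converges in $H^n(0,T)$ to a single $q\in\T$, which proves the claim.

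For arbitrary $u$, \eqref{young} gives $T^{-1}\int_0^TL(u)\leq C+C\int_0^TD_u$. Together with the claim and translation invariance, this yields
\[
\frac1T\int_a^{a+T}L(u)\,dx\leq\eps+C_\eps\int_a^{a+T}D_u\,dx\qquad\text{for all }a.
\]
Taking the mean in $a$ proves \eqref{upper}.

Finally, repeat this argument with $\pm(h_j-e_j(\Sigma))$ in place of $L$, applied only to the translates of a fixed $u\in C_b^\infty$. These translates are precompact in $C^\infty_{\rm loc}$, and $h_j(u)$ is bounded. We obtain $|E_j(u)-e_j(\Sigma)|\leq\eps+C(\eps,u,j)\av{D_u}$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $n=2g$, and let $u$ satisfy the constraints. We have $e_0\in\cO_0$. Suppose that $(e_0,\dots,e_{2k})\in\cO_k$ for some $k\leq g$, and let $\Sigma_k$ be the corresponding set of genus $k$. By \eqref{step} and \eqref{lower},
\[
E_{2k+1}(u)-e_{2k+1}(\Sigma_k)=\av{L_{\Sigma_k}(u)}\geq0.
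\]
By Theorem~\ref{coercive}, equality holds exactly when $\av{D_u}=0$ for $\Sigma_k$, and then $E_j(u)=e_j(\Sigma_k)$ for all $j$.

If $k=g$ or if equality holds, take $\Sigma=\Sigma_k$. Otherwise $(e_0,\dots,e_{2k+2})\in\cO_{k+1}$ by Proposition~\ref{moments}, and we continue. The set $\Sigma$ at which we stop depends only on the constraints, and it has the stated properties. It is unique, because $(e_0,\dots,e_{2k})$ determines a set of genus $k$, and by \eqref{strict} a set of higher genus with the same values has a larger $e_{2k+1}$.

If $u$ is almost periodic, then so are its derivatives, and hence so is the nonnegative function $D_u$. Then $\av{D_u}=0$ forces $D_u\equiv0$, and analyticity gives $u\in\T_\Sigma$.
\end{proof}

The same induction settles the case of odd $n=2g+1$. Either it stops with equality, so that $\av{D_u}=0$ for a set $\Sigma$ determined by the constraints, or it reaches $e_{2g+1}>C_g(e_0,\dots,e_{2g})$. In the second case, Proposition~\ref{moments} shows that every real value of $E_{n+1}$ occurs.

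\begin{proof}[Proof of Theorem~\ref{S}]
Each density obeys a local conservation law $\partial_th_j=\partial_xf_j$, where $f_j$ is a differential polynomial. This holds in the supremum norm for solutions in $C^\infty(\R;C_b^\infty)$. The mean of an $x$-derivative is zero, so $\av{L_\Sigma(u(t))}$ is constant. For every $\eta>0$, Theorem~\ref{coercive} gives
\[
\av{D_{u(t)}}\leq\tfrac\eps2+C_{\eps/2}\av{L_\Sigma(u(0))}\leq\tfrac\eps2+C_{\eps/2}\big(\eta+C_\eta\av{D_{u(0)}}\big).
\]
Choosing first $\eta$ and then $\delta$ proves the first claim.

For \eqref{quad}, expand $\av{L_\Sigma(q+w)}$ in $w$. The constant term is zero, and the linear term is $\av{w\,\nabla L_\Sigma(q)}=0$. The remainder is at most $C\sum_{j\leq2g}\av{|w^{(j)}|^2}$. Now apply conservation and \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{free}]
The case $n=0$ is elementary, so let $n=2g\geq2$ and write $\mathcal F=E_{n+1}+\sum_{j\leq n}\alpha_jE_j$. Applying \eqref{lower} to one fixed set of genus $g$ and using \eqref{young}, we get
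\[
\av{\Phi_n(u)}\leq C+C\mathcal F(u).
\]
So $\mathcal F$ is bounded below, and $E_0,\dots,E_{n+1}$ are bounded along minimizing sequences. By Theorem~\ref{B}, there is a minimizing sequence of finite-gap potentials, which we may take to have a fixed genus at most $g$. Let $\Sigma$ be the limit from Lemma~\ref{degenerate}. By \eqref{tau}, the values $e_0,\dots,e_n$ converge to those of $\Sigma$, and $e_{n+1}$ is lower semicontinuous. Hence $\T_\Sigma$ consists of minimizers.

Suppose that another finite-gap set $\Sigma'$ also minimizes, and let $e=\frac12(e(\Sigma)+e(\Sigma'))$. By \eqref{strict}, $\ell_{\Sigma''}(e)>0$ for every finite-gap set $\Sigma''$. Using \eqref{step} and Proposition~\ref{moments} successively, we find that $(e_0,\dots,e_n)\in\cO_g$ and $e_{n+1}>C_g(e_0,\dots,e_n)$. The corresponding set of genus $g$ gives a smaller value of $\mathcal F$, which is impossible. So $\Sigma$ is unique, and the description of the minimizers follows from Theorems~\ref{B} and~\ref{coercive}.
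\end{proof}

\end{document}
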